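\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kl}{{\mathcal L}}
\newcommand{\kn}{{\mathcal N}}
\newcommand{\tl}{\widetilde L}

\begin{document}
\parindent0cm

\title{Multiple-Point Defective Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linear series $|L-m_1p_1-\dots-m_np_n|$ for very general points $p_i$ on a smooth projective surface, assuming that $L-K$ is nef. We show that, if $(L-K)^2$ exceeds an explicit bound, the series is special exactly when a fibration or a $(-1)$-curve forces it to be, and then all its members have a multiple component. For one point of multiplicity $m$ the bound is $\max\{(m+1)^2,(3m+1)^2/7\}$, and it is sharp for infinitely many $m$. For every $m$ we also find the optimal bound beyond which only fibrations occur. The case $m=3$ removes the ampleness and freeness assumptions from a theorem of Chiantini and Markwig.
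\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper $S$ is a smooth complex projective surface with canonical class $K$, and $L$ is a divisor on $S$ such that
\[
N:=L-K
\]
is \emph{nef} and $N^2>0$. No assumption is made on the map defined by $|L|$.

Given integers $m_1\geq\dots\geq m_n\geq1$ and general points $p_1,\dots,p_n\in S$, the \emph{interpolation problem} asks for the dimension of the linear series
\[
\kl=|L-m_1p_1-\dots-m_np_n|
\]
of curves in $|L|$ with multiplicity at least $m_i$ at each $p_i$.

\begin{definition}
The series $\kl$ is \emph{special} if the evaluation map
\[
H^0(S,L)\longrightarrow\bigoplus_{i=1}^n\ko_S(L)\otimes\ko_S/\mathfrak m_{p_i}^{m_i}
\]
is not surjective. It is \emph{defective} if it is special and non-empty, that is, if
\[
\dim\kl>\max\Big\{-1,\ \dim|L|-\sum_{i=1}^n\binom{m_i+1}2\Big\}.
\]
The pair $(S,L)$ is \emph{triple-point defective} if $|L-3p|$ is defective for general $p$.
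\end{definition}

For $S=\pp^2$, Segre conjectured that every member of a defective series is non-reduced. Harbourne and Hirschowitz conjectured that the multiple component comes from a $(-1)$-curve on the blow-up (see \cite{Cil01}). On other surfaces there is a second mechanism.

\begin{example}\label{ex:fibration}
Consider a \emph{fibration} of $S$, i.e.\ a morphism onto a smooth curve with connected fibres. Let $F$ be a smooth fibre and $g$ its genus. Since $N.F>0$, the bundle $L|_F$ has no $H^1$, and
\[
h^0(F,L)=L.F+1-g=N.F+g-1.
\]
If this number is smaller than $m$, then a point of multiplicity $m$ does not impose independent conditions even on $F$. So $|L-mp|$ is special. For instance, on a scroll $h^0(F,L)=2$, and $|L-3p|$ is special. \hfill$\Box$
\end{example}

Chiantini and Markwig proved a converse for one triple point. Suppose that $S$ is regular, that $L$ and $N$ are very ample, and that $N^2>16$. They show in \cite{CM07} that a triple-point defective pair $(S,L)$ is then a scroll, and that the curves of $|L-3p|$ contain the fibre through $p$ twice. In \cite{CM08,CM09} they removed the regularity. The strongest form, in \cite{CM09}, requires $L$ very ample and $N$ ample and base-point-free.

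Our main result needs only that $N$ is nef, and it allows any number of points with any multiplicities. Put
\[
b(m)=\max\Big\{(m+1)^2,\ \frac{(3m+1)^2}7\Big\},
\]
so that $b(m)=(m+1)^2$ for $m\leq4$. Let $\pi:X\to S$ be the blow-up of the points $p_i$, with exceptional curves $E_i$, and set $\tl=\pi^*L-\sum m_iE_i$.

\begin{theorem}\label{thm:main}
Let $N=L-K$ be nef, let $p_1,\dots,p_n\in S$ be very general, and assume
\begin{equation}\label{eq:bound}
N^2>b(m_1)+\sum_{i=2}^n(m_i+1)^2.
\end{equation}
Then $\kl$ is special if and only if at least one of the following holds:
\begin{enumerate}
\item[(a)] $S$ has a fibration with $h^0(F,L)<m_1$;
\item[(b)] $X$ contains a $(-1)$-curve $C$ with $\tl.C\leq-2$.
\end{enumerate}
In particular, if $\kl$ is defective, then it has a multiple fixed component through one of the points $p_i$.
\end{theorem}

One might hope to replace $b(m)$ by $(m+1)^2$, the direct analogue of the number $16$. This is impossible. For every $m\geq9$ with $m\equiv2\pmod 7$ there is a defective series $|L-mp|$ with $N$ nef and $N^2=b(m)$ whose general member is reduced (Example \ref{ex:B3}).

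For a single point we determine exactly from where on fibrations are the only cause of speciality. Put $c(m)=(m+1)^2$ for $m\leq3$, and
\[
c(m)=\text{the largest odd integer}\leq\frac{(2m+1)^2}3\qquad\text{for }m\geq4.
\]

\begin{theorem}\label{thm:one}
Let $N=L-K$ be nef with $N^2>c(m)$, and let $p\in S$ be general. Then $|L-mp|$ is special if and only if $S$ has a fibration with $h:=h^0(F,L)<m$. In that case every curve in $|L-mp|$ contains the fibre through $p$ with multiplicity at least $m-h+1\geq2$.

For every $m\geq 1$ the equivalence fails for some pair $(S,L)$ with $N^2=c(m)$. For $m\geq4$ this pair can be chosen with $L$ and $N$ very ample and $|L-mp|$ defective.
\end{theorem}

\begin{corollary}\label{cor:triple}
Let $L-K$ be nef with $(L-K)^2>16$. Then $(S,L)$ is triple-point defective if and only if $|L-3p|\neq\emptyset$ for general $p$ and $S$ has a fibration with
\[
(g,L.F)\in\{(0,0),\,(0,1),\,(1,1),\,(1,2),\,(2,3)\}.
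\]
In that case twice the fibre through $p$ is fixed in $|L-3p|$. If $|L|$ defines a birational map, only $(0,1)$ occurs. In particular, if $L$ is very ample, then $S$ is a scroll.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:one} with $m=3$. The list consists of the solutions of $1\leq L.F+1-g\leq2$ and $L.F>2g-2$. If $|L|$ is birational, it maps a general fibre birationally into $\pp^{h-1}$, where $h\leq2$. Hence $g=0$ and $L.F=1$.
\end{proof}

\begin{remark}
For one triple point, $16$ is the optimal bound for speciality, but in our extremal example $|L-3p|$ is empty. We do not know the optimal bound for \emph{defective} series in this case. By Example \ref{ex:kummer} it lies between $8$ and $16$. The same example shows that the nefness of $N$ cannot be omitted.
\end{remark}

Several sufficient conditions for non-speciality are known. Reider-type criteria at an arbitrary point can be found in \cite[Theorem 7.4]{Laz97} and \cite{Lan98}. For general points, Keilen and Tyomkin \cite[Theorem 2.1]{KT02} assume $N^2\geq\alpha\sum(m_i+1)^2$ for some $\alpha>1$, together with lower bounds for $N^2$ and for the $N$-degree of fibres which grow as $\alpha$ tends to $1$.

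Closest to Theorem \ref{thm:one} is the work on Seshadri constants of Xu \cite{Xu95} and of Knutsen, Syzdek and Szemberg \cite[Proposition 5.3]{KSS09}. It implies that, for $N^2>(2m+1)^2/3+1$, a special series $|L-mp|$ yields a fibration with $N.F\leq m$. The cubic surface is known to be extremal in that theory as well (see \cite{SS07}). However, the inequality $N.F\leq m$ by itself forces neither speciality nor a multiple component. The exact condition is $N.F+g\leq m$, and to reach it one has to prove vanishing in the presence of fibres of small $N$-degree.

Instead of the rank two bundles of \cite{CM07} we use the Zariski decomposition of $\tl-K_X$, following Sakai's approach to Reider's theorem \cite{Sak90}. Subtracting the integral part of the negative part from $\tl$ kills $H^1$. We then add the subtracted curves back one at a time, in an order which keeps their degrees under control. The inequalities for moving curves in \cite{EL93,Xu95,KSS09} restrict the curves that can occur. On a fibre the required vanishing holds because a general point is not an inflection point.

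Section \ref{sec:multiple} shows that (a) and (b) produce speciality and multiple components. In Section \ref{sec:negative} we list the negative curves on $X$, and in Section \ref{sec:construction} we study the Zariski decomposition. Theorem \ref{thm:main} is proved in Section \ref{sec:general} and the criterion of Theorem \ref{thm:one} in Section \ref{sec:one}. Section \ref{sec:examples} contains the extremal examples.

\section{Multiple Components}\label{sec:multiple}

We use the vanishing theorem in the following form \cite[Theorem 5.1]{Sak84}: if $A$ is a nef and big $\Q$-divisor on a smooth projective surface $Y$, then $H^1(Y,K_Y+\lceil A\rceil)=0$. No normal crossing condition is needed. In particular $H^1(S,L)=0$, so that
\[
\kl\text{ is special}\iff H^1(X,\tl)\neq0.
\]
We write $w_i=m_i+1$, $W=\sum w_i^2$ and
\[
G=\tl-K_X=\pi^*N-\sum w_iE_i.
\]
If $N^2>W$, then $G^2>0$ and $G.\pi^*N>0$, so $G$ is big.

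Fibrations of $S$ and irreducible curves of negative self-intersection on $S$ are determined by numerical classes, so there are only countably many of them. Fix a countable algebraically closed field over which $S$, $L$ and all these objects are defined. We call $(p_1,\dots,p_n)$ \emph{very general} if it lies on no proper subvariety of $S^n$ defined over this field. Each $p_i$ is then also very general on the blow-up of $S$ in the other points. By semicontinuity, $\kl$ has the same dimension for general and for very general points.

\begin{lemma}\label{lem:wronski}
Fix a fibration of genus $g$ and a divisor $M$ on $S$ with $M.F>2g-2$. Put $e=M.F+1-g$. For $p$ in a dense open subset of $S$, the fibre $F_p$ through $p$ is smooth and
\[
h^0(F_p,M-lp)=\max\{0,e-l\}\qquad\text{for all }l\geq0.
\]
In particular $H^1(F_p,M-lp)=0$ if $l\geq0$ and $M.F-l\geq g-1$.
\end{lemma}

\begin{proof}
On each smooth fibre $h^0(F,M)=e$, so it suffices to have $h^0(F_p,M-ep)=0$. This is an open condition on the union of the smooth fibres. On each of them it holds outside the zeros of the Wronskian of $H^0(F,M)$.
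\end{proof}

At very general points the lemma applies simultaneously to all fibrations and to all $M=L-B$ of fibre degree $>2g-2$ with $B$ supported on negative curves of $S$.

\begin{lemma}\label{lem:special}
Suppose $N^2>W$. If $C\subset X$ is an irreducible curve with $C^2<0$ and $H^1(C,\tl)\neq0$, then $\kl$ is special.
\end{lemma}

\begin{proof}
Since $G$ is big and $C$ is not, $C-G$ is not effective. By Serre duality $H^2(X,\tl-C)=0$. Thus $H^1(X,\tl)$ surjects onto $H^1(C,\tl)$.
\end{proof}

\begin{proposition}\label{prop:easy}
Suppose $N^2>W$.
\begin{enumerate}
\item If a fibration has $h=h^0(F,L)<m_i$, then $\kl$ is special, and every member of $\kl$ contains $F_{p_i}$ with multiplicity at least $m_i-h+1$.
\item If $C$ is a $(-1)$-curve with $\tl.C\leq-2$, then $\kl$ is special. Moreover, $\pi(C)$ is a curve through some $p_i$, and every member of $\kl$ contains it twice.
\end{enumerate}
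\end{proposition}

\begin{proof}
(1) Speciality was noted in Example \ref{ex:fibration}. Suppose $D\in\kl$ contains $F_{p_i}$ exactly $j$ times. Then $D-jF_{p_i}$ gives a non-zero section of $L|_{F_{p_i}}$ vanishing to order at least $m_i-j$ at $p_i$. Lemma \ref{lem:wronski} yields $m_i-j\leq h-1$.

(2) Speciality follows from Lemma \ref{lem:special}. Both $\tl.C$ and $(\tl-C).C$ are negative, so $2C$ is fixed. Finally $G.C=\tl.C+1<0$. As $G.E_i>0$ and $N$ is nef, $C$ is none of the $E_i$ and meets one of them.
\end{proof}

\section{Negative Curves}\label{sec:negative}

A curve through a very general point moves with that point, and this bounds its self-intersection. The first part of the next statement is standard. The second is \cite[Theorem 2.1]{KSS09}, which refines \cite{EL93} and \cite[Lemma 1]{Xu95}.

\begin{proposition}\label{prop:moving}
Let $D$ be an irreducible curve on a smooth projective surface, with multiplicity $\mu\geq1$ at a very general point $x$.
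\begin{enumerate}
\item If $\mu=1$, then $D^2\geq0$. If equality holds, $D$ is a smooth fibre of a fibration.
\item If $\mu\geq2$, then $D^2\geq\mu(\mu-1)+1$. If equality holds, $D$ is rational, it is smooth outside $x$, and $x$ is an ordinary multiple point.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:types}
Let $C\subset X$ be an irreducible curve, different from the $E_i$, with $C^2=-k<0$. Put $\mu_i=C.E_i$. Then $C$ is of at least one of the following types:
\begin{enumerate}
\item[(I)] all $\mu_i$ are zero;
\item[(II)] $k=1$, and $\pi(C)$ is a smooth fibre of a fibration of $S$ passing through exactly one $p_i$;
\item[(III)] $C$ is a $(-1)$-curve, i.e.\ $k=1$ and $C\cong\pp^1$;
\item[(IV)] $\mu_i\geq\max\{3,k+1\}$ for some $i$.
\end{enumerate}
Moreover, $k\leq\mu_i$ whenever $\mu_i>0$.
\end{lemma}

\begin{proof}
Suppose $\mu_i>0$. Contracting $E_i$ alone turns $C$ into a curve $D_i$ with $D_i^2=\mu_i^2-k$ and multiplicity $\mu_i$ at a very general point. We apply Proposition \ref{prop:moving} to $D_i$.

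If $\mu_i\geq2$, we get $k\leq\mu_i-1$. So $C$ is of type (IV) if $\mu_i\geq3$. If $\mu_i=2$, then $k=1$ and equality holds in the proposition, so $C$ is of type (III).

If $\mu_i=1$, then $k=1$ and $D_i$ is a smooth fibre. Hence $C$ is smooth and $\ko_C(C+E_i)$ is trivial. If also $\mu_j=1$ for some $j\neq i$, the distinct points $C\cap E_i$ and $C\cap E_j$ are therefore linearly equivalent on $C$, and $C$ is of type (III).

In the remaining case one $\mu_i$ equals $1$ and the others vanish. Then $\pi(C)^2=0$, and $C$ is of type (II).
\end{proof}

\section{The Basic Construction}\label{sec:construction}

We begin with the estimate which is responsible for the function $b$.

\begin{lemma}\label{lem:hodge}
Let $Y$ be an effective $\Q$-divisor on $X$ with $\kappa:=-Y^2>0$ and $G.Y\leq-\kappa$. If $Y.E_i\geq\max\{3,\kappa+1\}$ for some $i$, then \eqref{eq:bound} does not hold.
\end{lemma}

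\begin{proof}
Put $u_j=Y.E_j$ and $D=\pi_*Y$. Then
\[
D^2=\sum u_j^2-\kappa>0,\qquad 0\leq N.D\leq\sum w_ju_j-\kappa.
\]
For $t=N.D/D^2\geq 0$ the Hodge Index Theorem gives $(N-tD)^2\leq0$. Hence
\[
N^2\leq2t\,N.D-t^2D^2\leq W-\sum(w_j-tu_j)^2+\kappa t(t-2).
\]
If $t\leq2$, then $N^2\leq W$ and we are done. If $t>2$, write $u=u_i$, use $\kappa\leq u-1$ and drop the squares with $j\neq i$. This gives
\[
N^2-(W-w_i^2)\leq2t(m_iu+1)-t^2(u^2-u+1)\leq\frac{(m_iu+1)^2}{u^2-u+1}.
\]
The derivative of the last expression with respect to $u$ has the sign of $2m_i+1-(m_i+2)u$, which is negative for $u\geq3$. So the expression is at most $(3m_i+1)^2/7$, and $N^2\leq W+b(m_i)-w_i^2$. Finally,
\[
b(m)-(m+1)^2=\max\{0,(2m^2-8m-6)/7\}
\]
is non-decreasing for $m\geq1$, so we may replace $i$ by $1$.
\end{proof}

\begin{center}
\fbox{\parbox{11cm}{\emph{Until the end of Section \ref{sec:general} the points are very general and inequality \eqref{eq:bound} holds.}}}
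\end{center}
\medskip

Then $G$ is big. Let
\[
G=P+Z
\]
be its Zariski decomposition, with $P$ nef and big and $Z$ effective. Let $\kn$ be the set of irreducible curves $C$ with $P.C=0$. It contains the components of $Z$. By the Hodge Index Theorem it is finite and has a negative definite intersection matrix. Recall that a $\Q$-combination of such curves is effective if it has non-positive intersection with each of them.

\begin{lemma}\label{lem:null}
No $E_i$ belongs to $\kn$. Two distinct curves in $\kn$ of self-intersection $-1$ are disjoint.
\end{lemma}

\begin{proof}
Suppose $P.E_i=0$. Then $Z.E_i=w_i>0$, so some component $C$ of $Z$ has $\mu=C.E_i>0$. By Lemma \ref{lem:types}, $(C+\mu E_i)^2=C^2+\mu^2\geq0$, contradicting negative definiteness. The second claim follows from $0>(C+C')^2=-2+2\,C.C'$.
\end{proof}

\begin{proposition}\label{prop:coefficient}
Every curve of type (IV) has coefficient less than $1$ in $Z$.
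\end{proposition}

\begin{proof}
Suppose that $C$ is of type (IV), with $C^2=-k$, and has coefficient $a\geq1$. There is a unique $\Q$-combination $Y'$ of the other components of $Z$ such that $Y=C+Y'$ is orthogonal to all of them. It is effective, because $Y'.C'=-C.C'\leq0$ for each such component $C'$. Thus $\kappa=-Y^2=-Y.C$ satisfies $0<\kappa\leq k$, and
\[
G.Y=Z.Y=a\,C.Y=-a\kappa\leq-\kappa.
\]
Since $Y'$ contains no exceptional curve of $\pi$, for a suitable $i$ we have
\[
Y.E_i\geq C.E_i\geq\max\{3,\kappa+1\}.
\]
This contradicts Lemma \ref{lem:hodge}.
\end{proof}

It is convenient to perturb $Z$ slightly.

\begin{lemma}\label{lem:delta}
There is an effective $\Q$-divisor $\Delta$, supported on the curves of $\kn$, such that:
\begin{enumerate}
\item $A=G-\Delta$ is ample;
\item every curve of type (IV) has coefficient less than $1$ in $\Delta$;
\item for each $s\in(0,1]$, at most one coefficient of $s\Delta$ is a positive integer.
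\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the combination of the curves of $\kn$ with $R.C=-1$ for all $C\in\kn$. All its coefficients are positive. We claim that $P-\varepsilon R$ is ample for small rational $\varepsilon>0$.

Write $P\equiv A_0+T$ with $A_0$ ample and $T$ effective, and take $\varepsilon$ so small that $A_0-\varepsilon R$ is ample. Then $P-\varepsilon R$ is positive on every curve not contained in $T$. Each of the finitely many components $C$ of $T$ has either $P.C>0$, or $P.C=0$ and $R.C=-1$. So for small $\varepsilon$ the divisor $P-\varepsilon R$ is positive on these too, and its square is positive. The Nakai--Moishezon Criterion proves the claim.

Thus $Z+\varepsilon R$ satisfies (1), and for small $\varepsilon$ it satisfies (2) by Proposition \ref{prop:coefficient}. Both are open conditions on the coefficients. Locally, (3) excludes only finitely many hyperplanes, so a further small perturbation achieves it.
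\end{proof}

\section{The General Case}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Proposition \ref{prop:easy}, we assume that neither (a) nor (b) holds, and we show that $H^1(X,\tl)=0$.

Take $\Delta$ and $A$ as in Lemma \ref{lem:delta}. The vanishing theorem gives
\[
H^1(X,\tl-\lfloor\Delta\rfloor)=H^1(X,K_X+\lceil A\rceil)=0.
\]
As $s$ grows from $0$ to $1$, the divisor $\lfloor s\Delta\rfloor$ grows from $0$ to $\lfloor\Delta\rfloor$ in finitely many steps, each of which adds one irreducible curve. Consider the step at $s\in(0,1]$, leading from $B-C$ to $B=\lfloor s\Delta\rfloor$. We have an exact sequence
\[
0\to\ko_X(\tl-B)\to\ko_X(\tl-B+C)\to\omega_C(G-B)\to0.
\]
By descending induction on the steps, it is enough to prove
\begin{equation}\label{eq:goal}
H^1\big(C,\omega_C(G-B)\big)=0.
\end{equation}

We have $G-B=(1-s)G+sA+(s\Delta-B)$. The last summand is effective and does not contain $C$, and $A$ is ample. Therefore
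\begin{equation}\label{eq:key}
(G-B).C>(1-s)\,G.C.
\end{equation}
If $G.C\geq0$, then $G-B$ has positive degree on $C$, and \eqref{eq:goal} follows by duality. This covers type (I), since $N$ is nef. It also covers type (III), since there $G.C=\tl.C+1$ and (b) does not hold. Curves of type (IV) do not occur in $B$.

It remains to treat type (II). Let $F=\pi(C)$ be a fibre of genus $g$ through $p_i$. As (a) does not hold,
\[
G.C=N.F-w_i=h^0(F,L)-m_i-g\geq-g.
\]
So \eqref{eq:key} gives $(G-B).C\geq1-g$, that is,
\begin{equation}\label{eq:degree}
\deg\omega_C(G-B)\geq g-1.
\end{equation}

Write $B=aC+\pi^*B_0+B'$, where $\pi^*B_0$ collects the components of type (I). Then $B_0$ is supported on negative curves of $S$. The components of $B'$ have self-intersection $-1$, so they are disjoint from $C$ by Lemma \ref{lem:null}. Under the identification $C\cong F$ we have $\ko_C(C)=\ko_F(-p_i)$, and hence
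\[
\omega_C(G-B)=\ko_C(\tl-B+C)\cong\ko_F(L-B_0)\big(-(w_i-a)p_i\big).
\]
Here $w_i-a>0$, because $a\leq\Delta.E_i=w_i-A.E_i$. Moreover, $\pi^*F$ is nef and $\pi^*B_0\leq\Delta$, so
\[
(L-B_0).F-(2g-2)=(N-B_0).F\geq(G-\Delta).\pi^*F=A.\pi^*F>0.
\]
Thus Lemma \ref{lem:wronski} applies with $M=L-B_0$ and $l=w_i-a$. Together with \eqref{eq:degree} it gives \eqref{eq:goal}.
\end{proof}

\section{One Point}\label{sec:one}

Let $c_0(m)$ be the largest odd integer not exceeding $(2m+1)^2/3$. It equals $(2m+1)^2/3$ if $m\equiv1\pmod3$, and $((2m+1)^2-4)/3$ otherwise. One checks that
\[
c(m)=\max\{(m+1)^2,c_0(m)\}.
\]
Also $c(m)\geq b(m)$. For $m\leq4$ this is clear, and for $m\geq5$ it follows from
\[
\frac{(2m+1)^2-4}3-\frac{(3m+1)^2}7=\frac{(m-2)(m+12)}{21}>0.
\]

\begin{lemma}\label{lem:cubic}
Let $D\subset S$ be an irreducible rational curve with $D^2=3$, $K.D=-3$ and $N.D\leq2m+1$. Then $N^2\leq c_0(m)$.
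\end{lemma}

\begin{proof}
If $N.D\leq2m$, the Hodge Index Theorem gives $N^2\leq4m^2/3\leq c_0(m)$. So assume $N.D=2m+1$.

The Albanese map contracts $D$, and $D^2>0$, so $S$ is regular. By Riemann--Roch $h^0(K+D)\geq\chi(\ko_S)\geq1$. Choose $T\in|K+D|$. Then $T.D=0$, so $T$ is disjoint from $D$. If $T\neq0$, then $T^2<0$, so some component $T_0$ has $K.T_0=T.T_0<0$. It is a $(-1)$-curve disjoint from $D$.

Contracting such curves repeatedly, we reach a smooth surface $S'$ on which the image $D'$ of $D$ is anticanonical. The push-forward $N'$ of $N$ satisfies $N'.D'=2m+1$ and
\[
N^2\leq N'^2\leq(2m+1)^2/3.
\]
Since $N'^2\equiv N'.K_{S'}\equiv1\pmod2$, we get $N^2\leq c_0(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
The proof of Proposition \ref{prop:easy}\,(1) works for general $p$. It shows that a fibration with $h<m$ gives speciality and the asserted multiplicity.

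Conversely, suppose that $|L-mp|$ is special and that there is no such fibration. We may take $p$ very general. By Theorem \ref{thm:main} there is a $(-1)$-curve $C$ with $G.C\leq-1$. Let $\mu\geq1$ be the multiplicity of $D=\pi(C)$ at $p$. Then
\[
D^2=\mu^2-1,\qquad K.D=-\mu-1,\qquad N.D\leq\mu(m+1)-1.
\]
If $\mu=1$, then $D$ is a rational fibre with $h^0(D,L)=N.D-1<m$, which we have excluded. If $\mu=2$, Lemma \ref{lem:cubic} gives $N^2\leq c(m)$. If $\mu\geq3$, Lemma \ref{lem:hodge} with $Y=C$ gives $N^2\leq b(m)\leq c(m)$. Each case is a contradiction.

The last part of the theorem is shown in Examples \ref{ex:plane} and \ref{ex:cubic}.
\end{proof}

\section{The Extremal Cases}\label{sec:examples}

In this section $n=1$, the point $p$ is very general, and $E$ is its exceptional curve.

\begin{example}\label{ex:plane}
Let $S=\pp^2$, let $H$ be a line and $L=(m-2)H$. Then $N^2=(m+1)^2$ and $h^0(L)=\binom m2<\binom{m+1}2$, so $|L-mp|$ is special. The plane has no fibration, and $E$ is the only $(-1)$-curve on $X$. So $c(m)$ is optimal for $m\leq3$, and $b(m)$ is optimal for $m\leq4$. \hfill$\Box$
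\end{example}

\begin{example}\label{ex:cubic}
Let $S$ be a smooth cubic surface, $H=-K$, and $\ell\subset S$ a line. For $m\geq4$ write $2m+1=3k+e$ with $e\in\{-1,0,1\}$. Then $k\geq3$, and $k\geq4$ if $e\neq0$. Put
\[
L=(k-1)H+e\ell,\qquad N=kH+e\ell.
\]
Both are very ample, because $|H+e\ell|$ is base-point-free, and
\[
N^2=\frac{(2m+1)^2-4e^2}3=c(m)>(m+1)^2.
\]

The tangent plane section $D$ at $p$ is an irreducible cubic with a double point. Its strict transform $C$ is a $(-1)$-curve with $\tl.C=L.H-2m=-2$. So $|L-mp|$ is special.

It is also non-empty. For $e\geq0$, the curve $(k-1)D+e\ell$ has multiplicity $2k-2\geq m$ at $p$. For $e=-1$, the sum of $(k-2)D$ and the conic of $|H-\ell|$ through $p$ has multiplicity $2k-3\geq m$.

Finally, by adjunction the fibre $F$ of any fibration of $S$ is a conic, and $0\leq\ell.F\leq2$. So $h^0(F,L)=L.F+1$ is at least $2k-1$ if $e\geq0$, and at least $2k-3$ if $e=-1$. In both cases it is at least $m$. Hence $c(m)$ is optimal for $m\geq4$. \hfill$\Box$
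\end{example}

The next example is built on the unexpected quartic of \cite{DIV14,CHMN18}, whose equation we take from \cite{BMSS20}.

\begin{example}\label{ex:B3}
Let $S$ be the blow-up of $\pp^2$ in the three coordinate points and the six points $(1:\pm1:0)$, $(1:0:\pm1)$, $(0:1:\pm1)$. Let $H$ be the class of a line. The quartic
\begin{multline*}
3xyz\big(\alpha(\beta^2-\gamma^2)x+\beta(\gamma^2-\alpha^2)y+\gamma(\alpha^2-\beta^2)z\big)\\
+\alpha^3yz(y^2-z^2)+\beta^3zx(z^2-x^2)+\gamma^3xy(x^2-y^2)=0
\end{multline*}
contains the nine points, and its second derivatives vanish at $p=(\alpha:\beta:\gamma)$.

This quartic is irreducible. Otherwise it would consist of lines through $p$, each containing at most one of the nine points, and of an irreducible curve of degree $d\leq3$ with multiplicity $d-1$ at $p$. The latter would contain at least $d+5$ of the points. For $d\leq2$ this is impossible, as the points lie on the three coordinate lines, four on each. For $d=3$ it contradicts Proposition \ref{prop:moving}\,(2) on $S$.

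So the strict transform $D\subset S$ of the quartic is nef with $D^2=7$. Its strict transform $C=\pi^*D-3E$ on $X$ is a smooth rational curve with $C^2=-2$. Note that $K=H-D$. For $j\geq1$ put
\[
L=H+3jD,\qquad m=7j+2.
\]
Then $N=(3j+1)D$ is nef, and
\[
N^2=7(3j+1)^2=\frac{(3m+1)^2}7=b(m)>(m+1)^2.
\]
Since $\tl.C=-2$, the series $|L-mp|$ is special by Lemma \ref{lem:special}, and $C$ is fixed in $|\tl|$.

The divisor
\[
G-2C\equiv\frac{7j-3}3\,C+\frac{2j}3\,\pi^*D
\]
is big. It is nef because its intersection with $C$ is $2$. So $H^1(X,\tl-2C)=0$. As $\ko_C(\tl-C)$ is trivial, $|\tl-C|$ has a member disjoint from $C$. Such a member contains neither $C$ nor $E$. On the other hand,
\[
\tl-C\sim\pi^*H+(3j-1)C+(2j-2)E,
\]
so no other curve can be fixed in $|\tl-C|$. By Bertini's Theorem its general member is reduced, and it is disjoint from $C$.

Therefore $|L-mp|$ is defective and its general member is reduced. By Proposition \ref{prop:easy}, neither (a) nor (b) holds. So Theorem \ref{thm:main} fails if equality is allowed in \eqref{eq:bound}. \hfill$\Box$
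\end{example}

\begin{example}\label{ex:kummer}
Here we do not assume that $N$ is nef. For distinct $a_0,\dots,a_5\in\mathbb C$ and $e\geq2$, let $S\subset\pp^5$ be the smooth complete intersection
\[
\sum x_i^e=\sum a_ix_i^e=\sum a_i^2x_i^e=0,
\]
and let $L$ be the hyperplane class. Then $K=(3e-6)L$, so $S$ is not ruled. Near a general point $S$ is parametrised by
\[
x_i=\big(\lambda_i(a_i-u)(a_i-v)\big)^{1/e},\qquad\lambda_i=\prod_{j\neq i}(a_i-a_j)^{-1}.
\]
The six functions $x_i$ span $H^0(S,L)$, and each of them satisfies
\[
e(u-v)\,\partial_u\partial_vx=\partial_vx-\partial_ux.
\]
So their $2$-jets are linearly dependent, and $(S,L)$ is triple-point defective.

For $e=2$ this is the Kummer surface studied by Edge and Dye (see \cite{Mez17}). Here $N=L$ is very ample and $N^2=8$, so the number $16$ in Corollary \ref{cor:triple} cannot be lowered below $8$. For $e=3$ we have $N=-2L$ and $N^2=108$, so nefness cannot be dropped. \hfill$\Box$
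\end{example}

\end{document}
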